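\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}

\begin{document}

\title{A duality between theories and Roelcke precompact groupoids}
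\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{continuous logic, groupoid, interpretation, Roelcke precompactness, reconstruction}
\subjclass[2020]{03C15, 03C66, 22A22}

\begin{abstract}
  We characterise the Polish groupoids of separable models of first-order theories, in classical or continuous logic, as well as the morphisms between them that come from interpretations.
  This turns Ben Yaacov's reconstruction theorems into an equivalence of $2$-categories, valid for all theories in a countable language.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An $\aleph_0$-categorical theory is determined, up to bi-interpretation, by the Polish group of automorphisms of its separable model.
This is due to Coquand in classical logic (see Ahlbrandt and Ziegler \cite{AZ}), and to Ben Yaacov and Ka\"ichouh \cite{BK} in continuous logic.
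Two further results complete the picture.
The groups that occur are exactly the Roelcke precompact ones \cite{BT}, and interpretations correspond to continuous homomorphisms with co-precompact image \cite{BK}.
Thus the category of $\aleph_0$-categorical theories is equivalent to one whose definition involves no logic.

Only the first of these three results has been extended to general theories.
In \cite{BY1}, Ben Yaacov associates a groupoid $\bG(T)$ over the Cantor space to every complete theory $T$ that admits a \emph{universal Skolem sort}, and proves that it is a complete bi-interpretation invariant.
This covers all classical theories, but not all continuous ones.
In \cite{BY2} he obtains a complete invariant for all theories, a groupoid over the Lelek fan, at the cost of an \emph{exceptional set} of points that need not code models.
Neither paper determines which groupoids occur, nor which morphisms correspond to interpretations.
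Both problems are posed in \cite[Section~6]{BY1}.

We solve both, for all theories in a countable language, complete or not.
Let $\bG$ be an open Polish groupoid over $\bB$, and assume for the moment that $\bB$ is compact.
We call $\bG$ \emph{Roelcke precompact} if for every neighbourhood $U$ of $\bB$ there is a compact $K$ such that $\bG = UKU$.
We call it \emph{regular} if, roughly speaking, small arrows issued from points near $e \in \bB$ reach no farther than small arrows issued from $e$ itself.
The second condition is void for groups, and is what makes quantifiers continuous.
Both make sense over any base (Definition~\ref{dfn:RP}).
Finally, $\bG$ is \emph{amplified} if its base is zero-dimensional and $\bG \cong \bN^\bN \times \bG \times \bN^\bN$.

\begin{mainthm}
  All groupoids below are open and Polish.
  \begin{enumerate}
  \item Every theory $T$ admits a coding sort $D$ with no exceptional set, whence a groupoid $\bG_D(T)$ with compact base.
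    A groupoid is Morita equivalent to some $\bG_D(T)$ if and only if it is Roelcke precompact and regular.
    If its base is compact, it is then isomorphic to some $\bG_D(T)$.
  \item Let $\bG^\infty(T)$ be the unique amplified groupoid that is Morita equivalent to $\bG_D(T)$.
    Then $T \mapsto \bG^\infty(T)$ is an equivalence from the $2$-category of theories, interpretations and definable isomorphisms to that of amplified regular Roelcke precompact groupoids, precompact morphisms and continuous natural transformations.
    Moreover, $T$ and $T'$ are bi-interpretable if and only if $\bG^\infty(T) \cong \bG^\infty(T')$.
  \item The groupoids $\bG(T)$ of \cite{BY1} are exactly the minimal regular Roelcke precompact groupoids over the Cantor space, and $T \mapsto \bG(T)$ is again an equivalence of $2$-categories.
  \end{enumerate}
\end{mainthm}

The notions regarding groupoids are introduced in Section~\ref{sec:Groupoids}.
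In Section~\ref{sec:Codes} we construct the coding sort, inside the mapping torus of a shift, and check that the resulting groupoid has the required properties.
The converse is proved in Section~\ref{sec:Theory}.
Along the way we obtain a compatible norm and sufficiently many UCC functions from intrinsic hypotheses, which answers another question of \cite{BY1}.
Interpretations are treated in Section~\ref{sec:Interpretations}, and the Cantor space in Section~\ref{sec:Cantor}, where we also show that regularity cannot be omitted.
What we leave open is listed in Section~\ref{sec:Questions}.

\medskip

There are related results in categorical logic and descriptive set theory.
Awodey and Forssell \cite{AF} prove a duality for discrete first-order logic by means of equivariant sheaves, and Wrigley \cite{W1,W2} determines which groupoids of models represent a given geometric theory, and when two groupoids represent the same topos.
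Chen \cite{C2} proves an equivalence of $2$-categories between discrete infinitary $\Pi_2$ theories and open non-Archimedean quasi-Polish groupoids.
In \cite{C1} he represents every open Polish groupoid by a family of metric structures, and therefore, up to Borel equivalence, by a sentence of continuous $\mathcal{L}_{\omega_1\omega}$.
Our problem is to recognise finitary continuous logic, and to do so topologically.
In another direction, Ben Yaacov and Tsankov \cite{BT2} extend the correspondence with groups to locally $\aleph_0$-categorical theories.

\section{Roelcke precompact groupoids}
\label{sec:Groupoids}

By a \emph{groupoid} we mean a non-empty open Polish groupoid, and by a \emph{morphism} a continuous functor.
We follow the conventions of \cite[Section~1]{BY1}.
Thus the base $\bB$ is a closed subset of $\bG$, the source and target of $g$ are $s_g = g^{-1}g$ and $t_g = gg^{-1}$, and $e\bG = t^{-1}(e)$.
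Juxtaposition of sets denotes the set of all defined products.
For $U \subseteq \bG$ and $A \subseteq \bB$ we write $U \cdot A = t(UA)$.
A groupoid is \emph{minimal} if every orbit $\bG \cdot e$ is dense.

A \emph{cover} is a continuous open surjection between Polish spaces.
Covers are preserved by composition, by base change, and by restriction to a $G_\delta$ set that is dense in every fibre.
A convergent sequence can be lifted along a cover, with any prescribed lift of its limit.
Let $\cN = \bN^\bN$.

\begin{fct}
  \label{fct:Covers}
  \begin{enumerate}
  \item Every non-empty Polish space is covered by $\cN$.
  \item A cover of a zero-dimensional space admits a continuous section through any given point.
  \item If $Y \to X$ is a cover, then every compact subset of $X$ is the image of a compact subset of $Y$.
  \end{enumerate}
\end{fct}

For the first item see \cite[7.14]{K}.
The second is Michael's zero-dimensional selection theorem \cite{M}.
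The third follows from the second, by base change to a Cantor space that maps onto the compact set.

\begin{dfn}
  For a continuous map $\pi\colon X \to \bB$, let
  \[
    \bG[X] = \bigl\{ (x,g,y) \in X \times \bG \times X : t_g = \pi x,\ s_g = \pi y \bigr\},
  \]
  with the law $(x,g,y)(y,h,z) = (x,gh,z)$.
  When $\pi$ is a cover, this is a groupoid over $X$, called a \emph{refinement} of $\bG$.
  Two groupoids are \emph{Morita equivalent} if they have isomorphic refinements.
\end{dfn}

\begin{dfn}
  \label{dfn:RP}
  A groupoid $\bG$ is \emph{Roelcke precompact} if:
  \begin{itemize}
  \item[(a)] Some compact subset of $\bB$ meets every orbit.
  \item[(b)] For all $e_0,e_1 \in \bB$ and neighbourhoods $U_i$ of $e_i$ in $\bG$, there are neighbourhoods $A_i$ of $e_i$ in $\bB$ and a compact $K \subseteq \bG$ such that $A_0 \bG A_1 \subseteq U_0 K U_1$.
  \end{itemize}
  It is \emph{regular} if for every $e \in \bB$ and neighbourhood $U$ of $e$ in $\bG$, there is a neighbourhood $V$ of $e$ in $\bG$ such that
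  \[
    v_n \in V, \quad s(v_n) \to e, \quad t(v_n) \to y
    \qquad \Longrightarrow \qquad
    y \in \cl{U \cdot e}.
  \]
\end{dfn}

Regularity is a local form of a familiar condition in topological dynamics, that prolongations agree with orbit closures.
By (b), if $L \subseteq \bB$ is compact and $U \supseteq L$ is open in $\bG$, then $L \bG L \subseteq UKU$ for some compact $K$.
When $\bB$ is compact we recover the definition given in the introduction.
Indeed, given $U_0$ and $U_1$, there are neighbourhoods $A_i$ of $e_i$ and $U$ of $\bB$ with $A_0U \subseteq U_0$ and $UA_1 \subseteq U_1$.

\begin{dfn}
  For a morphism $F\colon \bG \to \bG'$, let
  \[
    Z_F = \bigl\{ (e,h) \in \bB \times \bG' : t_h = F(e) \bigr\},
  \]
  with the actions $g (s_g,h) h' = \bigl( t_g, F(g) h h' \bigr)$.
  We say that $F$ is \emph{precompact} if for every $e' \in \bB'$ and neighbourhood $U$ of $e'$ in $\bG'$, there are a neighbourhood $A$ of $e'$ in $\bB'$ and a compact $K \subseteq Z_F$ such that $Z_F A \subseteq \bG K U$.
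\end{dfn}

For groups, this says that the image of $F$ is co-precompact.
Condition (a) says that $\bG \to 1$ is precompact.
Condition (b) says that the diagonal $\Delta\colon \bG \to \bG \times \bG$ is precompact, since $(e,h_0,h_1) \mapsto h_0^{-1}h_1$ identifies $\bG \backslash Z_\Delta$ with $\bG$ and has a continuous section.

\begin{lem}
  \label{lem:Invariance}
  Let $\pi\colon X \to \bB$ be a cover and $p\colon \bG[X] \to \bG$ the projection.
  \begin{enumerate}
  \item A morphism $F\colon \bG \to \bH$ is precompact if and only if $Fp$ is.
  \item A morphism $F\colon \bH \to \bG[X]$ is precompact if and only if $pF$ is.
  \item Roelcke precompactness and regularity are invariant under Morita equivalence.
  \end{enumerate}
\end{lem}
\begin{proof}
  The map $Z_{Fp} \to Z_F$ is an $\bH$-equivariant cover, and the $\bG[X]$-orbits are the preimages of the $\bG$-orbits.
  So (i) follows from Fact~\ref{fct:Covers}(iii).

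  A point $x \in X$ has a basis of neighbourhoods in $\bG[X]$ of the form
  \[
    U[O] = \bigl\{ (x_0,u,x_1) \in \bG[X] : x_0,x_1 \in O,\ u \in U \bigr\},
  \]
  where $O \ni x$ and $U \ni \pi x$ are open and $\cl{t(U)} \subseteq \pi(O)$.
  In (ii) we have $Z_F = Z_{pF} \times_\bB X$, and witnesses for $F$ project to witnesses for $pF$.
  Conversely, let $A$ and $K$ be witnesses for $pF$ and $U$.
  We may assume that the set of sources of members of $K$ is contained in $\cl{t(U)}$, and lift it to a compact $L \subseteq O$.
  Then $O \cap \pi^{-1}(A)$ and $K \times_\bB L$ are witnesses for $F$ and $U[O]$.

  Invariance of Roelcke precompactness follows, since $(p \times p)\Delta = \Delta p$.
  Assume that $\bG$ is regular, and let $V$ be a witness for $U$ at $\pi x$.
  We have $U[O] \cdot x = O \cap \pi^{-1}(U \cdot \pi x)$, and $\pi$ is open.
  Therefore $V[O']$ is a witness for $U[O]$ whenever $O' \ni x$ is open and $\cl{O'} \subseteq O$.
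  Conversely, if a basic neighbourhood $V[O]$ is a witness for $p^{-1}(U)$ at $x$, then $V$ is a witness for $U$ at $\pi x$.
  Indeed, given $v_n$ and $y$ as in the definition, we have $y \in \pi(O)$, and we may lift $s(v_n)$ and $t(v_n)$ to sequences that converge to $x$ and to a point of $O$, respectively.
\end{proof}

Each Morita class has a distinguished member.
The argument is in the spirit of stable isomorphism theorems, such as that of \cite{CRS} for ample groupoids.

\begin{prp}
  \label{prp:Amplification}
  Let $X \to \bB$ be a cover with $X$ zero-dimensional, and let $\bG^\infty = \bG[X \times \cN]$.
  Up to isomorphism, $\bG^\infty$ does not depend on $X$.
  Two groupoids $\bG$ and $\bH$ are Morita equivalent if and only if $\bG^\infty \cong \bH^\infty$.
\end{prp}
\begin{proof}
  The second assertion follows from the first.
  Taking fibred products, it is enough to show that if $P \to X$ is a cover of zero-dimensional spaces, then $p\colon P \times \cN \to X$ is isomorphic over $X$ to $X \times \cN$.

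  Fix a complete distance on $P \times \cN$.
  Let $R \subseteq P \times \cN$ be clopen with $p(R) = X$, and let $\varepsilon > 0$.
  Partition $R$ into clopen rectangles of diameter less than $\varepsilon$, and partition the second factor of each into infinitely many non-empty clopen sets.
  The image of each piece is open in $X$, so it is a disjoint union of clopen sets, and we split the piece accordingly.
  We obtain a clopen partition $(W_i : i \in \bN)$ of $R$ such that each $p(W_i)$ is clopen, and each $x \in X$ belongs to infinitely many $p(W_i)$.
  Let
  \[
    R_j = \bigcup_i \, \bigl\{ w \in W_i : p(w) \in p(W_\ell) \text{ for exactly $j$ indices } \ell < i \bigr\}.
  \]
  Then $(R_j : j \in \bN)$ is a clopen partition of $R$, each $R_j$ maps onto $X$, and locally over $X$ it is contained in a single $W_i$.

  Start with $R = P \times \cN$ and iterate inside each part, with $\varepsilon \to 0$.
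  This yields a continuous map $P \times \cN \to X \times \cN$ over $X$.
  It is bijective by completeness, and its inverse is continuous by the local bound on diameters.
\end{proof}

We call $\bG$ \emph{amplified} if $\bG \cong \bG^\infty$.
Equivalently, $\bB$ is zero-dimensional and $\bG$ is isomorphic to $\bG[\bB \times \cN] = \cN \times \bG \times \cN$.

\section{The groupoids associated to an arbitrary theory}
\label{sec:Codes}

A \emph{theory} is a consistent, possibly incomplete, theory in a countable continuous language, with any countable family of basic sorts.
\emph{Sorts} are as in \cite[Section~1]{BY2}.
They are generated from the basic sorts and the compact metric spaces by countable products, quotients by definable pseudo-distances, and non-empty definable subsets.
Definability is without parameters.
The formulas on a sort $E$ are the continuous functions on its type space $\tS_E(T)$.
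We use the following standard criterion (see \cite[Section~9]{BBHU}).
A type-definable set $E$ is definable if, for every $\varepsilon > 0$, it is contained in an open set of types all of whose realisations lie within $\varepsilon$ of $E$.

For a formula $\psi(u,z)$, let
\[
  \alpha_\psi(u,y) = \sup_z \, \bigl| \psi(u,z) - d(y,z) \bigr|.
\]
Then $\alpha_\psi$ is $1$-Lipschitz in $y$, and $d(y,y') \leq \alpha_\psi(u,y) + \alpha_\psi(u,y')$.
It follows that $c \in \dcl(b)$ if and only if $\inf_\psi \alpha_\psi(b,c) = 0$, which is a $G_\delta$ condition on $\tp(b,c)$.

\begin{dfn}
  An element $a \in D(M)$ \emph{codes} the model $M$ if $M \subseteq \dcl(a)$.
  A \emph{coding} of $T$ consists of a sort $D$ and a $G_\delta$ set $\bB \subseteq \tS_D(T)$ such that:
  \begin{enumerate}
  \item Every type in $\bB$ is the type of a code of a model.
  \item For every separable $M \vDash T$, the codes of $M$ with type in $\bB$ are dense in $D(M)$.
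  \end{enumerate}
  We let $\bG_{D,\bB}(T)$ consist of all $\tp(a,b)$, where $a$ and $b$ have types in $\bB$ and code the same model, with the law $\tp(a,b)\tp(b,c) = \tp(a,c)$.
  If $\bB = \tS_D(T)$, we call $D$ a \emph{coding sort} and write $\bG_D(T)$.
\end{dfn}

This is a small variation on \cite[Section~2]{BY2}, where the complement of $\bB$ is closed and is called the exceptional set.
Our coding sorts are those whose exceptional set is empty.

Fix a coding and a cover $\pi\colon X \to \bB$.
For each $x \in X$ choose a model $M_x$ with a code $a_x$ of type $\pi x$.
Every separable model is isomorphic to some $M_x$.
We identify an isomorphism $g\colon M_y \to M_x$ with the arrow $\bigl(x,\tp(a_x,ga_y),y\bigr)$ of $\bG_{D,\bB}(T)[X]$, and every arrow is of this form.
For a sort $E$, let
\[
  E_X = \bigl\{ (x,c) : x \in X,\ c \in E(M_x) \bigr\},
\]
with the topology induced by the injection $(x,c) \mapsto \bigl(x,\tp(a_x,c)\bigr)$.

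By compactness, a sequence of types converges as soon as it has a single cluster point.
So a type that is determined by certain of its restrictions depends continuously on them.
We call this the \emph{continuity principle}.
It shows that the groupoid law and the action on $E_X$ are continuous, and that $(E \times E')_X = E_X \times_X E'_X$.

\begin{lem}
  \label{lem:Bundle}
  \begin{enumerate}
  \item The maps $E_X \to X$ and $E_X \to \tS_E(T)$ are covers.
  \item Every invariant continuous (upper semi-continuous) function on $E_X$ factors through a continuous (upper semi-continuous) function on $\tS_E(T)$.
  \item $\bG_{D,\bB}(T)$ is an open Polish groupoid over $\bB$, minimal if and only if $T$ is complete.
    Its Morita class only depends on the bi-interpretation class of $T$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The space $E_X$ is $G_\delta$ in $X \times \tS_{D \times E}(T)$.
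  Consider a basic open set $W = \{ (x,c) : x \in O,\ \varphi(a_x,c) < 0 \}$.
  Its image in $X$ is defined inside $O$ by $\inf_y \varphi(a_x,y) < 0$, and is open.
  Choose a formula $\chi$ with $\{\chi < 0\} \cap \bB = \pi(O)$.
  If $M$ is separable and $c \in E(M)$, then by density of the codes, $(M,c)$ is isomorphic to a member of $W$ if and only if $\inf_u \max\bigl( \chi(u), \varphi(u,c) \bigr) < 0$.
  This proves (i).
  It also shows that every invariant open subset of $E_X$ is the preimage of an open subset of $\tS_E(T)$.
  This gives (ii), and, when $E$ is a singleton, the criterion for minimality.

  Bi-interpretable theories have the same sorts, so let $(D',\bB')$ be a second coding of $T$.
  Let $P$ consist of all $\tp(a,a')$, where $a$ and $a'$ code the same model and have types in $\bB$ and $\bB'$, respectively.
  It is $G_\delta$ and fibre-wise dense in $D'_\bB$, so it covers $\bB$, and by symmetry it covers $\bB'$.
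  When the two codings agree, this says that the groupoid is Polish and open.
  In general, $\bG_{D,\bB}(T)[P]$ and $\bG_{D',\bB'}(T)[P]$ have the same arrows, and their topologies agree by the continuity principle.
\end{proof}

The following is well known, and goes back to \cite{BY0}.

\begin{lem}
  \label{lem:Quotient}
  The quotient of a sort $S$ by a type-definable equivalence relation $\sim$ is a sort.
\end{lem}
\begin{proof}
  Identify $\tp(a,b)$ with $\tp(a',b')$ whenever $a \sim a'$ and $b \sim b'$.
  This is a closed equivalence relation on $\tS_{S \times S}(T)$, so the quotient space is compact and metrisable.
  Hence there is a $\sim$-invariant formula $\varphi(x,y) \geq 0$ whose zero set is $\sim$.
  The pseudo-distance $\sup_z |\varphi(z,x) - \varphi(z,y)|$ has kernel $\sim$.
\end{proof}

We now construct a coding sort.
The obstacle is that the set of approximate witnesses for a formula need not be definable: a near miss cannot always be corrected by a small move.
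As in \cite{BY2}, we let a real parameter control the tolerance.
The new point is that this parameter can be made to run over a circle, so it can always be relaxed a little further.

Let $(S_k : k \in \bN)$ list the basic sorts, each infinitely often, and let
\[
  D_0 = \prod_{(n,k) \in \bZ \times \bN} S_k,
  \qquad
  (\sigma a)_{n,k} = a_{n+1,k}.
\]
We call $n$ the \emph{level} of the index $(n,k)$.
Let $\bB_0$ be the set of types of tuples in $D_0$ that enumerate a dense subset of a model.
It is $G_\delta$ by the Tarski--Vaught test, so $(D_0,\bB_0)$ is a coding.

Choose formulas $\varphi_k(x,y)$ on $D_0 \times S_k$, each involving finitely many coordinates of $x$, all of negative level.
We require that for every basic sort $S$, the set $\{\varphi_k : S_k = S\}$ be dense among such formulas and contain the zero formula.
Let
\[
  \gamma_{n,k}(a) = \varphi_k(\sigma^n a, a_{n,k}) - \inf_y \varphi_k(\sigma^n a,y).
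\]
Apart from $a_{n,k}$, this only involves finitely many coordinates, of levels below $n$.
For $r \in \bR$, consider the type-definable set
\[
  H_r = \bigl\{ a \in D_0 : (n-r)\, \gamma_{n,k}(a) \leq 1 \text{ for all } n,k \bigr\}.
\]
The conditions with $n \leq r$ are void, and $\sigma H_r = H_{r-1}$.
Call a set of indices $J$ \emph{closed} if it has finitely many members of positive level, and for each of these, $\gamma_{n,k}$ only involves coordinates in $J$.
Every finite set is contained in a finite closed one.

\begin{lem}
  \label{lem:Henkin}
  Every $a \in H_r$ has its type in $\bB_0$.
  Conversely, let $M$ be separable, $r \geq 0$, and $J$ closed.
  Then every $J$-tuple in $M$ that satisfies the conditions of $H_r$ indexed by $J$ extends to a member of $H_r$ that enumerates a dense subset of $M$.
\end{lem}
\begin{proof}
  A formula in $y$, with finitely many entries of $a$ as parameters, is a uniform limit of formulas $\varphi_k(\sigma^n a,y)$, for any fixed large enough $n$.
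  Since $a_{n,k}$ minimises $\varphi_k(\sigma^n a,y)$ up to $1/(n-r)$, the Tarski--Vaught test applies.
  For the converse, fill in the non-positive levels arbitrarily, and then choose approximate witnesses one level at a time.
  The indices $(n,k) \notin J$ with $n > 0$ and $\varphi_k = 0$ are unconstrained, and serve to enumerate a dense set.
\end{proof}

\begin{thm}
  \label{thm:CodingSort}
  Every theory admits a coding sort.
\end{thm}
\begin{proof}
  Let $\Theta$ be the quotient of $[0,1] \times D_0$ that identifies $(1,a)$ with $(0,\sigma a)$.
  It is a sort by Lemma~\ref{lem:Quotient}.
  Write $[r,a]$ for the class of $(r,a)$, and let $[r,a] = [r-1,\sigma a]$ for $1 \leq r \leq 2$.
  The map $(r,a) \mapsto [r,a]$ is uniformly continuous on $[0,2] \times D_0$, and whether $a \in H_r$ only depends on $[r,a]$.
  Let
  \[
    D = \bigl\{ [r,a] : a \in H_r \bigr\}.
  \]
  This set is type-definable.
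  Since $[r,a]$ is interdefinable with $a$, each of its members codes a model.

  Let $\varepsilon > 0$.
  Choose $0 < \eta < 1$ and a finite closed $J$ such that $[r,a]$ and $[r+\eta,a']$ are within $\varepsilon$ whenever $r \in [0,1]$ and $a$, $a'$ agree on $J$.
  Let $N \geq 1$ bound the levels in $J$ from above.
  Assume that $M$ is separable and that $(r,a) \in [0,1] \times D_0(M)$ satisfies
  \begin{equation}
    \label{eq:NearMiss}
    (n-r)\, \gamma_{n,k}(a) < 1 + \eta/N
    \qquad \text{for all } (n,k) \in J.
  \end{equation}
  For $(n,k) \in J$ with $n > r + \eta$ we get
  \[
    (n-r-\eta)\, \gamma_{n,k}(a) \leq \Bigl( 1 - \frac{\eta}{n-r} \Bigr) \Bigl( 1 + \frac{\eta}{N} \Bigr) \leq 1.
  \]
  By Lemma~\ref{lem:Henkin}, $[r,a]$ is within $\varepsilon$ of some $[r+\eta,a'] \in D(M)$ that codes $M$.

  Consider those members of $\Theta$ all of whose representatives in $[0,1] \times D_0$ satisfy \eqref{eq:NearMiss}.
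  By compactness, their types form an open set, and it contains $D$.
  Therefore $D$ is definable.
  Every member of $D(M)$ is a limit of classes $[r,a]$ with $a \in D_0(M)$, and these eventually lie in this open set.
  So the codes of $M$ are dense in $D(M)$.
\end{proof}

Roelcke precompactness requires compact sets that capture all separable models at once.
They are provided by the next lemma, in which the coding and the cover $X$ are arbitrary.

\begin{lem}
  \label{lem:Compact}
  Let $P \subseteq E_X$ be $G_\delta$ and dense in every fibre, and let $\varepsilon > 0$.
  Then there is a compact $K \subseteq P$ with the following property.
  For every separable $M$ and $c \in E(M)$, there are $(x,c') \in K$ and an isomorphism $g\colon M_x \to M$ such that $d(gc',c) < \varepsilon$.
\end{lem}
\begin{proof}
  Let $u$ denote the tuple of coordinates of non-positive level in $D_0$.
  Every member of $E$ is definable from some value of $u$.
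  By compactness, there are finitely many formulas $\alpha_i = \alpha_{\psi_i}(u,y)$ such that $\min_i \inf_u \alpha_i(u,y) < \varepsilon/3$ for all $y$.
  Let $L_i \subseteq \bB_0$ be the compact set of types of those $b \in H_0$ for which $\inf_y \alpha_i(b,y) \leq \varepsilon/3$.

  Let $Q \subseteq (D_0)_X$ consist of all $(x,b)$ such that $b$ enumerates a dense subset of $M_x$.
  It covers $\bB_0$, by the proof of Lemma~\ref{lem:Bundle}(iii), and therefore so does $Q \times_X P$.
  The image of the open set $\{ (x,b,c) \in Q \times_X P : \alpha_i(b,c) < \varepsilon/2 \}$ contains $L_i$.
  Hence this open set has a compact subset $K_i$ that maps onto $L_i$.
  Let $K$ be the projection of $\bigcup K_i$ to $P$.

  Given $M$ and $c$, Lemma~\ref{lem:Henkin} provides $i$ and a dense enumeration $b \in H_0$ of $M$ such that $\alpha_i(b,c) < \varepsilon/3$.
  Choose $(x,b',c') \in K_i$ with $b' \equiv b$, and let $g$ send $b'$ to $b$.
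  Then $d(gc',c) \leq \alpha_i(b,gc') + \alpha_i(b,c) < \varepsilon$.
\end{proof}

We view the distance of $D$ as a function on $\bG_D(T)$.
Since formulas are uniformly continuous, the sets $\{d < \varepsilon\}A$, where $A$ is a neighbourhood of $e$ in $\bB$, form a basis of neighbourhoods of $e$.
By compactness, the sets $\{d < \varepsilon\}$ form a basis of neighbourhoods of $\bB$.

\begin{prp}
  \label{prp:Necessary}
  The groupoid of any coding is Roelcke precompact and regular.
\end{prp}
\begin{proof}
  By Morita invariance and Theorem~\ref{thm:CodingSort}, we may assume that $\bG = \bG_D(T)$ for a coding sort $D$.
  Let $U = \{d < \varepsilon\}$.
  Apply Lemma~\ref{lem:Compact} to $E = D^2$, with $P$ consisting of the pairs of codes of $M_x$.
  The types of the pairs in $K$ form a compact set $K' \subseteq \bG$, and $\bG = UK'U$.

  For regularity, assume that $d(v_n) < \varepsilon/2$, $s(v_n) \to e$ and $t(v_n) \to y$.
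  Let $\tp(b,a)$ be a cluster point of $(v_n)$ in $\tS_{D \times D}(T)$.
  Then $\tp(a) = e$, $\tp(b) = y$ and $d(a,b) < \varepsilon$.
  If $\varphi(b) < 0$, then the model coded by $a$ contains some $b'$ with $\varphi(b') < 0$ and $d(a,b') < \varepsilon$, and we may take $b'$ to code this model.
  Then $\tp(b') \in U \cdot e$.
  Thus $y \in \cl{U \cdot e}$.
\end{proof}

\section{Constructing a theory from a groupoid}
\label{sec:Theory}

We start the proof of the converse by making the base locally compact.
When $\bG$ has a locally compact base, let $\cU = \cU(\bG)$ consist of all symmetric open $U \supseteq \bB$ that contain $(\bB \setminus L)\bG(\bB \setminus L)$ for some compact $L \subseteq \bB$.
The last requirement is void when $\bB$ is compact.
Adjoin to $\bG$ a neutral element $\infty$, whose basic neighbourhoods are the sets $\{\infty\} \cup (\bB \setminus L)\bG(\bB \setminus L)$.
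We obtain a metrisable topological groupoid with compact base, and $\cU$ is the trace on $\bG$ of the symmetric open neighbourhoods of this base.
Compactness therefore yields:
\begin{itemize}
\item[(U1)] The family $\cU$ has a countable cofinal subfamily, and every $U \in \cU$ contains $\cl{V^3}$ for some $V \in \cU$.
\item[(U2)] If $K \subseteq W \subseteq \bG$, with $K$ compact and $W$ open, then $\cl{VW'V} \subseteq W$ for some $V \in \cU$ and open $W' \supseteq K$.
\end{itemize}
In particular, if $W$ is a neighbourhood of $e \in \bB$, then $VA \subseteq W$ for some $V \in \cU$ and some neighbourhood $A$ of $e$ in $\bB$.
We shall also need:
\begin{itemize}
\item[(U3)] For every $U \in \cU$ there is a compact $K \subseteq \bG$ such that $\bG = UKU$.
\end{itemize}

\begin{lem}
  \label{lem:LocallyCompact}
  Every Roelcke precompact groupoid $\bG$ is Morita equivalent to one that has a locally compact base and satisfies \textup{(U3)}.
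  If $\bB$ is compact, then $\bG$ itself will do.
\end{lem}
\begin{proof}
  Only the first assertion needs a proof.
  By condition (b), for every neighbourhood $U$ of a point $e \in \bB$ there is a compact $L \subseteq \bB$ such that $U \cdot L$ is a neighbourhood of $e$.
  Fix a complete distance $\partial$ on $\bG$, a compact $K_0 \subseteq \bB$ that meets every orbit, and $\eta_0 = 1$.
  Using a finite subcover of $K_n$ and a Lebesgue number, choose inductively compact sets $K_n \subseteq K_{n+1} \subseteq \bB$ and $0 < \eta_{n+1} \leq \eta_n/2$ such that:
  \begin{itemize}
  \item[($*$)] If $z \in K_n$, $e \in \bB$ and $\partial(e,z) \leq 3\eta_{n+1}$, then there is $u \in e\bG$ such that $s_u \in K_{n+1}$, and both $u$ and $s_u$ are within $\eta_n$ of $z$.
  \end{itemize}
  Let $Y$ be the compact set of all $y \in \prod K_n$ such that $\partial(y_n,y_{n+1}) \leq \eta_n$ for all $n$.
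  Define
  \[
    c(y) = \sum_{n \,:\, y_{n+1} \neq y_n} \frac{1}{n+1},
    \qquad
    X = \bigl\{ (y,r) \in Y \times [0,\infty) : c(y) \leq r \bigr\}.
  \]
  Since $c$ is lower semi-continuous, $X$ is closed in $Y \times [0,\infty)$, hence locally compact.
  The map $\pi(y,r) = \lim y_n$ is continuous.

  We claim that if $O$ is a neighbourhood of $x = (y,r)$ in $X$, and $U$ is a neighbourhood of $\pi x$ in $\bG$, then $U \cdot \pi(O)$ is a neighbourhood of $\pi x$.
  Since $c(y)$ is finite, there are arbitrarily large $n$ with $y_{n+1} = y_n$, and for these, $\partial(y_n,\pi x) \leq 2\eta_{n+1}$.
  If $\partial(e,\pi x) \leq \eta_{n+1}$, apply ($*$) with $z = y_n$ to obtain $u$, and let
  \[
    x' = \Bigl( (y_0,\ldots,y_n,s_u,s_u,\ldots),\ r + \frac{1}{n+1} \Bigr) \in X.
  \]
  If $n$ is large enough, independently of $e$, then $x' \in O$ and $u \in U$.
  This proves the claim.

  Let $P = \{ (x,g) \in X \times \bG : s_g = \pi x \}$, which covers $X$.
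  It also covers $\bB$, through $(x,g) \mapsto t_g$.
  Indeed, this map is onto by choice of $K_0$.
  Given a neighbourhood $O \times W$ of $(x,g)$, choose open $W' \ni g$ and $U \ni \pi x$ with $W'U \subseteq W$.
  The image of $(O \times W) \cap P$ contains $W' \cdot \bigl(U \cdot \pi(O)\bigr)$, which is a neighbourhood of $t_g$ by the claim.

  Let $\bH = \bG[X]$.
  Its target map is a base change of $P \to \bB$, so $\bH$ is open.
  Conjugation by the second coordinate of $P$ gives $\bH[P] \cong \bG[P]$.
  Finally, any $U \in \cU(\bH)$ contains all arrows between points with $r > R$, for some $R \geq 0$.
  Every orbit of $\bH$ contains a point $(y,R+1)$ with $y$ constant.
  Therefore $X = U \cdot L$ for the compact set $L = \{r \leq R+1\}$, and $\bH = U L \bH L U = U^2 K U^2$ for some compact $K$.
  By (U1), this is enough.
\end{proof}

For the next two lemmas, assume that $\bG$ is regular, has a locally compact base, and satisfies (U3).
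As in \cite{BY1}, let
\[
  \bG^{k/t} = \bigl\{ (e,g_0,\ldots,g_{k-1}) : e \in \bB,\ g_i \in e\bG \bigr\}.
\]
It covers $\bB$ by the first coordinate, again denoted $t$, and $\bG$ acts on it on the left.
Let $\exists\colon \bG^{k+1/t} \to \bG^{k/t}$ be the open map that forgets the last coordinate.
For $S \subseteq \bG^{k/t}$ and $V \in \cU$, let $SV$ be obtained by multiplying the $g_i$ on the right by arbitrary members of $V$.
It is open if $S$ is.
For invariant sets, write $S \prec S'$ if $S'$ is open and $\cl{SV} \subseteq S'$ for some $V \in \cU$.
The following is a topological form of quantifier elimination.

\begin{lem}
  \label{lem:QE}
  If $S \prec S'$ in $\bG^{k+1/t}$, then $\exists S \prec (\exists S')U$ for every $U \in \cU$.
\end{lem}
\begin{proof}
  For small $V$ we have $SV \prec S'$, and $\exists(SV) = (\exists S)V$.
  So it suffices to prove that $\cl{\exists S} \subseteq (\exists S')U$.
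  We may assume that $\cl{SU} \subseteq S'$.
  Let $(p_n,h_n) \in S$ with $p_n \to p$, and let $e = t(p)$.

  By continuity, there are an open $N \ni p$ and a symmetric open $W \ni e$ such that
  \begin{equation}
    \label{eq:Small}
    q,q' \in N, \quad w \in W, \quad s_w = t(q), \quad t_w = t(q')
    \quad \Longrightarrow \quad
    q' \in (wq)U.
  \end{equation}
  Let $W' \subseteq W$ witness regularity for $W$ at $e$, and be small enough that $\cl{t(W')} \subseteq t(N)$.
  Choose $V \subseteq U$ in $\cU$ and a neighbourhood $A$ of $e$ with $VA \subseteq W'$.
  By (U3), passing to a subsequence, we may write $h_n = v_n^{-1} f_n v_n'$, where $v_n,v_n' \in V$ and $f_n \to f$.
  Then $s(v_n) = t(p_n) \to e$, so $v_n \in W'$ for large $n$, and $t(v_n) = t(f_n) \to t_f$.
  Consequently $t_f \in t(N)$ and $t_f \in \cl{W \cdot e}$.

  Choose $q \in N$ over $t_f$, and $q_n \to q$ with $q_n$ over $t(f_n)$.
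  By invariance, $(v_np_n, f_nv_n') \in S$.
  By \eqref{eq:Small}, $(q_n,f_n) \in SU$ for large $n$, so $(q,f) \in S'$.
  Thus the open set $t(N \cap \exists S')$ contains $t_f$, and must meet $W \cdot e$.
  In other words, there are $w \in We$ and $q' \in N \cap \exists S'$ over $t_w$.
  By \eqref{eq:Small} again, $p \in (w^{-1}q')U \subseteq (\exists S')U$.
\end{proof}

By a $k$-ary \emph{predicate} we mean a bounded, continuous, invariant function $\varphi$ on $\bG^{k/t}$ such that for every $\varepsilon > 0$ there is $V \in \cU$ with $|\varphi(p) - \varphi(q)| < \varepsilon$ whenever $q \in pV$.
We identify a binary predicate with the function $g \mapsto \varphi(t_g,t_g,g)$ on $\bG$.
When $\bB$ is compact, these are the UCC functions of \cite[Section~5]{BY1}.
Item (ii) below is a uniform Urysohn lemma, in the spirit of the one for topometric spaces in \cite{BYL}.

\begin{lem}
  \label{lem:Predicates}
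  \begin{enumerate}
  \item If $\varphi$ is a $(k+1)$-ary predicate, then $\psi(p) = \sup_h \varphi(p,h)$ is a predicate.
  \item Let $C \subseteq W$, where either $C$ is a singleton and $W \subseteq \bG$ is open, or $C = \bB$ and $W \in \cU$.
    Then some binary predicate $\bG \to [0,1]$ vanishes on $C$ and equals $1$ outside $W$.
  \end{enumerate}
\end{lem}
\begin{proof}
  In (i), only the continuity of $\psi$ is in question.
  It is lower semi-continuous since $\exists$ is open.
  We have $\{\varphi > r\} \prec \{\varphi > r - \varepsilon\}$.
  So for small $U$, Lemma~\ref{lem:QE} gives
  \[
    \cl{\{\psi > r\}} \subseteq \{\psi > r - \varepsilon\} U \subseteq \{\psi > r - 2\varepsilon\}.
  \]
  Therefore $\psi$ is upper semi-continuous.

  For (ii), we first show that for every $U \in \cU$ there is $V \in \cU$ such that
  \begin{equation}
    \label{eq:Closure}
    \cl{VLV} \subseteq UOU
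    \qquad \text{whenever $L$ is compact and $O \supseteq L$ is open.}
  \end{equation}
  Choose $U_1,V \in \cU$ with $U_1^3 \subseteq U$ and $\cl{V^3} \subseteq U_1$.
  Define $S \subseteq \bG^{4/t}$ by
  \[
    g_0^{-1}g_2 \in V, \qquad g_2^{-1}g_3 \in L, \qquad g_3^{-1}g_1 \in V,
  \]
  and define $S'$ likewise with $U_1$, $O$, $U_1$.
  Then $S \prec S'$ by (U2).
  Two applications of Lemma~\ref{lem:QE} give $\cl{\exists\exists S} \subseteq (\exists\exists S')U_1^2$, whence $\cl{VLV} \subseteq U_1^3 O U_1^3$.

  Write $A \perp_U A'$ if $\cl{UAU}$ and $\cl{UA'U}$ are disjoint.
  We claim that for every $U$ there is $V$ such that, whenever $A \perp_U A'$, we can write $\bG = Y \cup Y'$ with $A \perp_V Y'$ and $Y \perp_V A'$.
  Choose $U_1$ with $U_1^2 \subseteq U$, then $V_1 \subseteq U_1$ as in \eqref{eq:Closure} for $U_1$, then $V$ with $V^2 \subseteq V_1$, and finally a compact $K$ with $\bG = VKV$.
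  The open sets $O = \bG \setminus \cl{UA'U}$ and $O' = \bG \setminus \cl{UAU}$ cover $\bG$.
  So $K = L \cup L'$ with $L \subseteq O$ and $L' \subseteq O'$ compact.
  Let $Y = VLV$ and $Y' = VL'V$.
  Then $\cl{VY'V}$ is contained in the open set $U_1O'U_1$, which is disjoint from $U_1AU_1$.
  Thus $A \perp_V Y'$, and symmetrically $Y \perp_V A'$.

  By two applications of (U2), or of (U1), we have $C \perp_{U_0} \bG \setminus W$ for some $U_0$.
  Let $U_{n+1}$ be obtained from $U_n$ by the claim.
  Starting with $Y_0 = C$ and $Y_1 = W$, the claim provides sets $Y_r$, for dyadic $r \in [0,1]$, such that
  \[
    Y_{i2^{-n}} \perp_{U_n} \bG \setminus Y_{(i+1)2^{-n}}
    \qquad \text{for all } i < 2^n.
  \]
  Let $\xi(g) = \inf \bigl( \{r : g \in Y_r\} \cup \{1\} \bigr)$.
  It is continuous, since $\cl{Y_r}$ lies in the interior of $Y_{r'}$ for $r < r'$.
  Moreover, $|\xi(g) - \xi(h)| \leq 2^{1-n}$ whenever $h \in U_n g U_n$.
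\end{proof}

The structures in the next proof are completed fibres of the groupoid, as in \cite[Section~5]{BY1}.
The Baire category argument that concludes it is of the kind used in \cite{C1}.

\begin{thm}
  \label{thm:Characterisation}
  A groupoid $\bG$ is Morita equivalent to $\bG_D(T)$, for some theory $T$ and coding sort $D$, if and only if it is Roelcke precompact and regular.
  If, in addition, its base is compact, then $\bG \cong \bG_D(T)$ for some such $T$ and $D$.
\end{thm}
\begin{proof}
  One direction is Proposition~\ref{prp:Necessary}.
  For the other, by Lemmas \ref{lem:Invariance} and~\ref{lem:LocallyCompact}, we may assume that $\bB$ is locally compact and (U3) holds.
  We shall find a theory $T$ and a coding $(D,\bB)$ with $\bG \cong \bG_{D,\bB}(T)$.
  This suffices by Lemma~\ref{lem:Bundle} and Theorem~\ref{thm:CodingSort}.
  If $\bB$ is compact, then being dense, it is all of $\tS_D(T)$.

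  \emph{The theory.}
  Let $(U_n)$ be cofinal in $\cU$, and let $\xi_n$ be given by Lemma~\ref{lem:Predicates} for $\bB \subseteq U_n$.
  Then
  \[
    d(x,y) = \sum_n 2^{-n} \sup_z \, \bigl| \xi_n(z,x) - \xi_n(z,y) \bigr|
  \]
  is a predicate.
  As a function on $\bG$ it satisfies $\{d < 2^{-n}\} \subseteq U_n$, and each $\{d < r\}$ belongs to $\cU$.
  Hence $d$ is a distance on each $e\bG$, which induces its topology by (U2).
  Every predicate is uniformly continuous with respect to $d$, with a modulus independent of $e$.

  Choose a countable family $\Xi$ of $[0,1]$-valued binary predicates such that, for every $g \in \bG$ and open $W \ni g$, some $\xi \in \Xi$ satisfies $\xi(g) < 1/2$ and equals $1$ outside $W$.
  Let $M_e$ be the completion of $(e\bG,d)$, viewed as a structure in the language $\Xi$.
  Let $T$ be the common theory of the $M_e$, and $D$ its unique basic sort.
  Left translation by $g$ extends to an isomorphism $M_{s_g} \to M_{t_g}$ that sends $s_g$ to $g$.

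  By Lemma~\ref{lem:Predicates}(i) and induction, every formula restricts to a predicate.
  Therefore $\iota(g) = \tp^{M_{t_g}}(t_g,g)$ is continuous in $g$, and by choice of $\Xi$, the map $\iota$ is a topological embedding.
  In particular, $e \mapsto \tp^{M_e}(e)$ identifies $\bB$ with a subspace of $\tS_D(T)$, and $g \in e\bG$ has type $s_g$.
  This subspace is dense by definition of $T$.
  Being locally compact, it is open.

  \emph{Codes.}
  Call $\xi \in \Xi$ \emph{$\varepsilon$-thin} if, in all models of $T$, $\xi(x,y) < 1$ and $\xi(x,y') < 1$ imply $d(y,y') \leq \varepsilon$.
  This is a closed condition, so it holds when $\xi$ equals $1$ outside some $W$ with $W^{-1}W \subseteq \{d < \varepsilon\}$.
  Hence for all $g \in \bG$ and $\varepsilon > 0$ there is an $\varepsilon$-thin $\xi$ with $\xi(g) < 1/2$.
  It follows that $e$ codes $M_e$, and by translation, so does every member of $e\bG$.

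  Let $M \vDash T$ be separable, $b \in M$ and $\varepsilon > 0$.
  Let $O_{b,\varepsilon}$ be the open set of all $a \in M$ such that $\tp(a) \in \bB$, and $\xi(a,b') < 1$ for some $\varepsilon$-thin $\xi$ and some $b'$ with $d(b,b') < \varepsilon$.
  We claim that it is dense.
  Given $0 < \delta < \varepsilon$, let $V = \{d < \delta\}$ and write $\bG = VKV$.
  Choose finitely many $\varepsilon$-thin $\zeta_i$ such that the sets $\{\zeta_i < 1/2\}$ cover $K$.
  Choose a formula $\chi$ that vanishes on $t(K)$ and equals $1$ outside $\bB$.
  The condition
  \[
    \sup_{x,y} \, \inf_{x',y'} \, \max \Bigl( d(x,x') - \delta,\ d(y,y') - \delta,\ \chi(x'),\ \min_i \zeta_i(x',y') - \tfrac12 \Bigr) \leq 0
  \]
  holds in every $M_e$.
  Indeed, if $x,y \in e\bG$ and $x^{-1}y = vfv' \in VKV$, take $x' = xv$ and $y' = xvf$.
  So it holds in $M$, and the claim follows.

  Let $b$ range over a countable dense subset of $M$, and $\varepsilon$ over the positive rationals.
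  By the Baire category theorem, $\bigcap O_{b,\varepsilon}$ is dense.
  Each of its members defines every such $b$, and therefore codes $M$.
  Thus $(D,\bB)$ is a coding, and $\iota$ embeds $\bG$ in $\bG_{D,\bB}(T)$ as a topological groupoid.

  \emph{Surjectivity.}
  Any member of $\bG_{D,\bB}(T)$ is of the form $\tp(e,b)$, where $b$ codes $M_e$ and has type $e' \in \bB$.
  There is an isomorphism $\theta\colon M_{e'} \to M_e$ with $\theta e' = b$.
  The subspaces $e\bG \subseteq M_e$ and $e'\bG \subseteq M_{e'}$ are dense and Polish, hence comeagre.
  So $\theta h = g$ for some $h \in e'\bG$ and $g \in e\bG$.
  Comparing types, $s_g = s_h$.
  Translation by $gh^{-1}$ agrees with $\theta$ on the code $h$, and therefore everywhere.
  Hence $b = gh^{-1}$ and $\tp(e,b) = \iota(gh^{-1})$.
\end{proof}

\section{Reconstructing interpretations}
\label{sec:Interpretations}

An \emph{interpretation} $I$ of $T'$ in $T$ assigns sorts and definitions of $T$ to the basic sorts and symbols of $T'$, in such a way that every $M \vDash T$ gives rise to a model $I(M) \vDash T'$.
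Every sort $E$ of $T'$ then yields a sort $I(E)$ of $T$, with $I(E)(M) = E\bigl(I(M)\bigr)$.
A \emph{definable isomorphism} $I \to I_1$ is a family of definable maps that gives an isomorphism $I(M) \to I_1(M)$ for all $M$.
We regard $I$ as an arrow from $T$ to $T'$.
The equivalences in the resulting $2$-category are the bi-interpretations.

\begin{fct}[{\cite[Section~2]{BY2}}]
  \label{fct:TD}
  Let $D$ be a coding sort of $T$.
  Then $T$, with $D$ adjoined, is obtained from the theory of $D$ with its induced structure by adjoining interpretable sorts and definable symbols.
  In particular, the two are bi-interpretable.
\end{fct}

Throughout this section, $D$ and $D'$ are coding sorts of $T$ and $T'$, with type spaces $\bB$ and $\bB'$.
We fix refinements
\[
  \bG = \bG_D(T)[X], \qquad \bG' = \bG_{D'}(T')[X'],
\]
and denote their coded models by $(M_x,a_x)$ and $(M'_{x'},a'_{x'})$.

\begin{dfn}
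  A morphism $F\colon \bG \to \bG'$ \emph{implements} $I$, by means of isomorphisms $\theta_x\colon M'_{Fx} \to I(M_x)$, if:
  \begin{enumerate}
  \item We have $\theta_x \circ F(g) = I(g) \circ \theta_y$ for every $g\colon M_y \to M_x$.
  \item The map $x \mapsto (x,\theta_x a'_{Fx}) \in I(D')_X$ is continuous.
  \end{enumerate}
\end{dfn}

By the continuity principle, $\theta$ then induces, for every sort $E$ of $T'$, a homeomorphism
\begin{equation}
  \label{eq:Theta}
  X \times_{X'} E_{X'} \cong I(E)_X.
\end{equation}
It follows that a composition of implementing morphisms implements the composed interpretation.
Notice also that $F$ implements $I$ if and only if its composition with $\bG' \to \bG_{D'}(T')$ does.
The same holds for precompactness, by Lemma~\ref{lem:Invariance}.
When $X' = \bB'$, precompactness says that for every $\varepsilon > 0$ there is a compact $K$ with $Z_F = \bG K \{d < \varepsilon\}$.

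\begin{prp}
  \label{prp:Implement}
  A morphism that implements an interpretation is precompact.
  If $X$ is zero-dimensional, then every interpretation $I$ is implemented by a morphism.
\end{prp}
\begin{proof}
  Let $E = I(D')$, and let $P \subseteq E_X$ consist of all $(x,c)$ such that $c$ codes $I(M_x)$, in the sense of $T'$.
  It is dense in every fibre.
  We have $(x,c) \in P$ if and only if every $c_1 \in E(M_x)$ is definable from $c$ in $T'$.
  Since each $\alpha_\psi$ is $1$-Lipschitz, this amounts to the following, for every rational $\varepsilon > 0$ and every $W$ in a countable basis of $E_X$:
  either $W$ has no point over $x$, or $\alpha_\psi(c,c_1) < \varepsilon$ for some $(x,c_1) \in W$ and some formula $\psi$ of $T'$.
  The first alternative is closed and the second is open.
  So $P$ is $G_\delta$, and covers $X$.

  Assume that $F$ implements $I$, where we may take $X' = \bB'$.
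  Then \eqref{eq:Theta} identifies $Z_F$ with $P$, equivariantly for $\bG$.
  Right multiplication by $\{d < \varepsilon\}$ replaces $c$ by any code of $I(M_x)$ at distance less than $\varepsilon$.
  So $F$ is precompact by Lemma~\ref{lem:Compact}.

  Now map $P$ to $\bB'$ by taking the $T'$-type of $c$.
  Then $P \times_{\bB'} X'$ covers $X$.
  If $X$ is zero-dimensional, this cover has a continuous section $x \mapsto (x,c_x,Fx)$.
  Let $\theta_x$ send $a'_{Fx}$ to $c_x$, and for $g\colon M_y \to M_x$ let $F(g) = \theta_x^{-1} I(g) \theta_y$.
  The middle coordinate of $F(g)$ is the $T'$-type of $(c_x,gc_y)$, so $F$ is continuous.
\end{proof}

The converse is a form of conceptual completeness (compare Albert and Hart \cite{AH}).
We have to produce a sort of $T$ out of purely topological data.

\begin{prp}
  \label{prp:Sort}
  Every precompact morphism $F\colon \bG \to \bG'$ implements an interpretation.
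\end{prp}
\begin{proof}
  We may assume that $X' = \bB'$.
  Let $Z = Z_F$, with its covers $p\colon Z \to X$ and $q\colon Z \to \bB$, and let $N_x = D'(M'_{Fx})$.
  A point $z \in Z$ over $x$ is the same thing as a code $c_z \in N_x$ of $M'_{Fx}$.

  Call $(a,z) \in D \times Z$ \emph{admissible} if $\tp(a) = qz$.
  If, moreover, $a$ codes $M_x$, then a unique $g\colon M_{pz} \to M_x$ sends $a_{pz}$ to $a$, and we let $[a,z] = F(g)c_z \in N_x$.
  Let $\cS_k \subseteq \tS_{D^k}(T) \times Z^k$ be the space of all $\bigl(\tp(\bar a),\bar z\bigr)$ with each $(a_i,z_i)$ admissible.
  Let $\cG_k \subseteq \cS_k$ be the subset where the $a_i$ code a common model.
  Since $q$ is open, any admissible pair in a separable model $M$ is a limit, in $D(M) \times Z$, of admissible pairs $(b,w)$ where $b$ codes $M$.
  In particular, $\cG_k$ is dense in $\cS_k$.
  A formula $\psi$ of $T'$ on $(D')^k$ induces a function on $\cG_k$, by
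  \begin{equation}
    \label{eq:Hat}
    \hat\psi(\bar a,\bar z) = \psi\bigl( [a_0,z_0], \ldots, [a_{k-1},z_{k-1}] \bigr).
  \end{equation}
  It is well defined and continuous, since $F$ is a morphism.
  Let $\rho = \hat d$.

  \emph{Step 1: $\hat\psi$ extends continuously to $\cS_k$.}
  We adapt the argument given for UCC functions in \cite[Section~5]{BY1}.
  Fix $\bigl(\tp(\bar a),\bar z\bigr) \in \cS_k$ and $\varepsilon > 0$.
  The function $\rho$ is continuous on $\cG_2 = \bG_D(T)[Z]$ and vanishes on its base, and $\psi$ is uniformly continuous.
  So there are open $W_i \ni z_i$ and $\delta > 0$ such that, with $W = \prod W_i$,
  \[
    \bigl| \hat\psi(\bar a',\bar z') - \hat\psi(\bar b',\bar w') \bigr| < \varepsilon
  \]
  whenever all the $a'_i$ and $b'_i$ code one model, $d(\bar a',\bar b') < \delta$, and $\bar z',\bar w' \in W$.

  Choose $\bigl(\tp(\bar b),\bar w\bigr) \in \cG_k$ with $d(\bar a,\bar b) < \delta$ and $\bar w \in W$.
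  Choose an open box $O = \prod O_i$ with $\bar w \in O \subseteq W$, and a formula $\varphi$ with $\varphi(\bar b) < 0$, such that $\hat\psi$ varies by less than $\varepsilon$ on $\cG_k \cap \bigl( \{\varphi < 0\} \times O \bigr)$.
  We may assume that $\varphi(\bar b') < 0$ implies $\tp(b'_i) \in q(O_i)$ for all $i$.
  The conditions
  \[
    \bar z' \in W,
    \qquad
    \inf_{\bar u} \, \max\bigl( \varphi(\bar u),\ d(\bar a',\bar u) - \delta \bigr) < 0
  \]
  define a neighbourhood of $\bigl(\tp(\bar a),\bar z\bigr)$ in $\cS_k$.
  For a point of $\cG_k$ in this neighbourhood, the infimum is witnessed by codes $\bar b'$ of the same model, and these are admissible with some $\bar w' \in O$.
  Hence $\hat\psi$ varies by at most $3\varepsilon$ on such points, and the extension exists.

  By density, $\rho$ is a pseudo-distance on admissible pairs in any model, and each $\hat\psi$ is uniformly continuous with respect to it.
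  Since $N_x$ is complete, $[a,z]$ extends by continuity to all admissible pairs in $M_x$, and \eqref{eq:Hat} remains true.

  \emph{Step 2: a type-definable set.}
  By precompactness, there are compact $K_n \subseteq Z$ such that every member of every $N_x$ is within $2^{-n}$ of some $[a,z]$ with $z \in K_n$.
  In the sort $\prod_n (D \times K_n)$, let $\Sigma$ be the set of all sequences of admissible pairs whose $n$th and $(n+1)$st terms are at $\rho$-distance at most $2^{1-n}$.
  It is type-definable by Step~1.
  Taking uniform limits along the sequences, each $\hat\psi$ gives a continuous function on the types in $\Sigma^k$.
  The limit map $\Sigma(M_x) \to N_x$ is onto and carries $\hat\psi$ to $\psi$.

  Extend the relation $\rho = 0$ on $\Sigma$ by equality outside $\Sigma$.
  This is a type-definable equivalence relation on the ambient sort.
  Let $Q$ be the quotient sort, as per Lemma~\ref{lem:Quotient}, and let $E \subseteq Q$ be the image of $\Sigma$.
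  Then $E$ is type-definable, and each $\hat\psi$ descends to a continuous function on the types in $E^k$.
  By compactness, $\rho$ is uniformly equivalent on $E$ to the distance of $Q$.
  Inverting the limit map, we obtain $\rho$-isometric embeddings $j_x\colon N_x \to E(M_x)$.
  They are $\bG$-equivariant and have closed images.

  The map
  \begin{equation}
    \label{eq:Section}
    Z \to Q_X, \qquad z \mapsto (pz, j_{pz} c_z)
  \end{equation}
  is continuous.
  Indeed, let $z_n \to z$, and let $\tau_n \in \Sigma(M_{pz_n})$ have limit $c_{z_n}$.
  Any cluster point of $\tp(a_{pz_n},\tau_n)$ is of the form $\tp(a_{pz},\tau)$, where $\tau \in \Sigma$ is at $\rho$-distance zero from $(a_{pz},z)$.
  The class of $\tau$ must then be $j_{pz}c_z$.

  \emph{Step 3: $E$ is definable.}
  For $(x,u) \in Q_X$, let $f(x,u) = d(u, j_x N_x)$.
  This function is invariant.
  It equals $\inf \{ d(u,j_xc_z) : pz = x \}$, so it is upper semi-continuous, because $p$ is open and \eqref{eq:Section} is continuous.
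  By Lemma~\ref{lem:Bundle}, $f$ is an upper semi-continuous function of $\tp(u)$.
  Every type in $E$ is realised in some $M_x$ together with a preimage in $\Sigma$, so $f$ vanishes on all such types.
  Consequently $j_xN_x = E(M_x)$ for every $x$.
  Moreover, $\{f < \varepsilon\}$ is an open set of types that contains $E$, and its realisations are within $\varepsilon$ of $E$.
  So $E$ is definable.

  Thus $E$ is a sort, the $\hat\psi$ are formulas on it, and $j_x$ is an isomorphism between $D'(M'_{Fx})$, with its induced structure, and $E(M_x)$.
  By Fact~\ref{fct:TD}, this extends to an interpretation $I$ of $T'$ with $I(D') = E$, and $j_x$ extends uniquely to $\theta_x\colon M'_{Fx} \to I(M_x)$.
  The required continuity is that of \eqref{eq:Section} at the points $z = (x,Fx)$.
\end{proof}

\begin{prp}
  \label{prp:TwoCells}
  Assume that $F$ and $F_1$ implement $I$ and $I_1$, by means of $\theta$ and $\theta^1$.
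  Then $\beta \mapsto \bigl( (\theta^1_x)^{-1} \beta \theta_x : x \in X \bigr)$ is a bijection between definable isomorphisms $I \to I_1$ and continuous natural transformations $F \to F_1$.
\end{prp}
\begin{proof}
  The family associated to $\beta$ is natural, since definable maps commute with isomorphisms.
  It is continuous, since its middle coordinate is the $T'$-type of $(\theta^1_x a'_{F_1x}, \beta\theta_x a'_{Fx})$.
  It determines $\beta$ on all separable models, and therefore determines $\beta$.

  Conversely, let $\eta\colon F \to F_1$ be continuous and natural, and let $\beta_x = \theta^1_x \eta_x \theta_x^{-1}$.
  For each basic sort $S$ of $T'$, consider the function $(x,c,c_1) \mapsto d(\beta_x c,c_1)$ on $\bigl( I(S) \times I_1(S) \bigr)_X$.
  It is invariant by naturality, and continuous by \eqref{eq:Theta}.
  By Lemma~\ref{lem:Bundle} it is a formula.
  These formulas define an isomorphism in every separable model, and hence in every model.
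\end{proof}

Let $\bG^\infty(T) = \bG_D(T)^\infty$.
Up to isomorphism it does not depend on $D$, and it may be computed from any coding.

\begin{thm}
  \label{thm:Duality}
  The assignment $T \mapsto \bG^\infty(T)$ is an equivalence between:
  \begin{itemize}
  \item the $2$-category of theories, interpretations and definable isomorphisms, and
  \item the $2$-category of amplified regular Roelcke precompact groupoids, precompact morphisms and continuous natural transformations.
  \end{itemize}
  Every such groupoid is isomorphic to some $\bG^\infty(T)$.
  Moreover, the following are equivalent: $T$ and $T'$ are bi-interpretable; $\bG_D(T)$ and $\bG_{D'}(T')$ are Morita equivalent; $\bG^\infty(T) \cong \bG^\infty(T')$.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:Characterisation} and Proposition~\ref{prp:Amplification}, the groupoids $\bG^\infty(T)$ are, up to isomorphism, exactly those listed.
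  Their bases are zero-dimensional.
  So by Propositions \ref{prp:Implement}, \ref{prp:Sort} and~\ref{prp:TwoCells}, implementation is an equivalence between the category of interpretations of $T'$ in $T$ and that of precompact morphisms $\bG^\infty(T) \to \bG^\infty(T')$.
  We have seen that it respects composition, and it clearly respects identities.

  In the last assertion, the forward implications are Lemma~\ref{lem:Bundle} and Proposition~\ref{prp:Amplification}.
  Identity morphisms are precompact, and therefore so are isomorphisms.
  Hence an isomorphism of the groupoids comes from an equivalence of the theories, that is, from a bi-interpretation.
\end{proof}

For a classical theory, the groupoid $\bG_0(T)$ of all types of pairs of enumerations of a model is set aside in \cite[Section~2]{BY1}, as apparently not being an invariant.
It turns out to be one.

\begin{cor}
  Let $T$ be a complete single-sorted classical theory with infinite models.
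  Then $\bG_0(T) \cong \bG^\infty(T)$.
  In particular, $\bG_0(T)$ is a complete bi-interpretation invariant for such theories.
\end{cor}
\begin{proof}
  It is the groupoid of a coding with zero-dimensional base, so we only need to see that it absorbs $\cN$.
  An enumeration of a model decomposes, uniquely and bi-continuously, into an injective enumeration and a surjection $\bN \to \bN$ whose values first appear in increasing order.
  These surjections form a zero-dimensional Polish space in which compact sets have empty interior, that is, a copy of $\cN$ \cite[7.7]{K}.
  So $\bG_0(T)$ is of the form $\cN \times \bH \times \cN$, and is amplified.
\end{proof}

\section{Groupoids over the Cantor space}
\label{sec:Cantor}

Recall from \cite[Section~4]{BY1} that a sort $D$ of a complete theory is a \emph{universal Skolem sort} if for every sort $E$ and $\varepsilon > 0$:
\begin{itemize}
\item For every formula $\varphi$ on $D \times E$ there is a definable $\sigma\colon D \to E$ with $\varphi(x,\sigma x) \leq \inf_y \varphi(x,y) + \varepsilon$.
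\item Some definable $\sigma\colon D \to E$ sends every $\varepsilon$-ball to an $\varepsilon$-dense set.
\end{itemize}
It is shown there that such a sort is a coding sort whose type space is the Cantor space, and $\bG(T)$ is defined as $\bG_D(T)$.
We prove the converse.

\begin{lem}
  \label{lem:Colouring}
  Let $T$ be complete, and $D$ a coding sort such that $\bB = \tS_D(T)$ is the Cantor space.
  Then for all $m \geq 1$ and $\delta > 0$ there is a continuous $\kappa\colon \bB \to 2^m$ whose restriction to each set $\{d < \delta\} \cdot e$ is onto.
\end{lem}
\begin{proof}
  Let $\bG = \bG_D(T)$ and $U = \{d < \delta/2\}$.
  We first show that $U \cdot e \neq \{e\}$ for all $e$.
  Assume otherwise, and let $V_0$ witness regularity for $U$ at $e$.
  Choose $V \subseteq U$ in $\cU$ and a neighbourhood $A$ of $e$ with $V^4A \subseteq V_0$, and write $\bG = VKV$.
  Every member of $eV$ has source $e$, so $e\bG = (e\bG e)KV$.
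  The compact set $eK$ is covered by finitely many sets $gV$.
  Hence the orbit of $e$ is covered by finitely many sets $V^2 \cdot s_g$.
  This orbit is dense and $e$ is not isolated, so one of these sets contains a sequence $e_n \to e$ with all $e_n \neq e$.
  There are arrows in $V^4$ from $e_n$ to $e_0$, and eventually they belong to $V_0$.
  Therefore $e_0 \in \cl{U \cdot e} = \{e\}$, a contradiction.

  By Fact~\ref{fct:Covers}(ii), applied to the source map on $\{g \in U : s_g \neq t_g\}$, there is a continuous $f\colon \bB \to \bB$ with $e \neq fe \in U \cdot e$ for all $e$.
  By compactness, there is a continuous $c\colon \bB \to \{0,\ldots,r\}$ with $c(fe) \neq c(e)$ for all $e$.
  It is known that one may take $r = 2$ (see \cite{KS}), and we recall the recolouring trick of \cite{GPS}.
  If $r \geq 3$, let $c'(e) = c(fe)$ when $c(fe) < r$, and otherwise let $c'(e)$ be the least of $0,1,2$ that differs from both $c(e)$ and $c(f^2e)$.
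  Then $c'$ has the same property, with one colour fewer.

  With $r = 2$, let $\kappa(e) = 1$ if $c(fe) > c(e)$, and $\kappa(e) = 0$ otherwise.
  Then $\kappa$ cannot be constant on $\{e,fe,f^2e\}$, which settles the case $m = 1$.
  For the induction step, take $\kappa$ for $m$ and $\delta/2$.
  By compactness, it is constant on each set $\{d < \delta'\} \cdot e$, for some $\delta' < \delta/2$.
  Pair it with a map for $1$ and $\delta'$.
\end{proof}

\begin{thm}
  \label{thm:Cantor}
  A topological groupoid is isomorphic to $\bG(T)$, for a complete theory $T$ with a universal Skolem sort, if and only if it is open, Polish, minimal, regular and Roelcke precompact, and its base is the Cantor space.
  The theory may be taken to be classical (with many sorts) if and only if, in addition, the base has a basis of neighbourhoods consisting of clopen sub-groupoids.

  Moreover, $T \mapsto \bG(T)$ is an equivalence between the $2$-categories of these theories and of these groupoids, with arrows as in Theorem~\ref{thm:Duality}.
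\end{thm}
\begin{proof}
  The conditions are necessary by Lemma~\ref{lem:Bundle} and Proposition~\ref{prp:Necessary}.
  Conversely, by Theorem~\ref{thm:Characterisation}, such a groupoid is of the form $\bG_D(T)$, and $T$ is complete by minimality.
  We show that $D$ is a universal Skolem sort.
  A continuous section of $E_\bB \to \bB$ has compact image, so it is the same thing as a definable map $D \to E$.
  The Skolem property follows from Fact~\ref{fct:Covers}(ii), applied to the open subset of $E_\bB$ where $\varphi(a,c) < \inf_y \varphi(a,y) + \varepsilon$.

  For universality, let $(a,b) \in D \times E$.
  Some $a'$ with $d(a,a') < \varepsilon/2$ codes a model containing $b$.
  By Fact~\ref{fct:Covers}(ii), some definable map sends $a'$ to $b$.
  By compactness of $\tS_{D \times E}(T)$, there are therefore definable maps $\sigma_i\colon D \to E$, for $i \in 2^m$, such that
  \[
    \min_i \, \inf_u \, \max\bigl( d(x,u), d(\sigma_i u,y) \bigr) < \varepsilon/2
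    \qquad \text{for all } x,y.
  \]
  Choose $\delta < \varepsilon/2$ such that $d(u,u') < \delta$ implies $d(\sigma_i u,\sigma_i u') < \varepsilon/2$ for all $i$.
  Let $\kappa$ be as in Lemma~\ref{lem:Colouring}, and let $\sigma(a) = \sigma_{\kappa(\tp a)}(a)$.
  Every $\delta$-ball contains elements with every value of $\kappa$.
  So $\sigma$ sends every $\varepsilon$-ball to an $\varepsilon$-dense set.

  When $T$ is classical, the relations $x_{<n} = y_{<n}$ on the sort $D_\Phi$ of \cite[Section~2]{BY1} provide the required sub-groupoids.
  Conversely, let $(\bH_n)$ be a decreasing basis of neighbourhoods of $\bB$ consisting of clopen sub-groupoids.
  The characteristic function of $\bH_n$ is UCC, and every UCC function on $\bG(T)$ is the restriction of a formula \cite[Section~5]{BY1}.
  By density of the codes, this formula defines an equivalence relation on $D$.
  The quotients $D_n$ are discrete sorts, and $D$ is their inverse limit.
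  By Fact~\ref{fct:TD}, $T$ is bi-interpretable with the theory of the family $(D_n)$.
  If $E$ is a finite product of sorts $D_n$, then universality gives a definable surjection $D \to E$.
  Since $E$ is discrete, the induced surjection $\bB \to \tS_E(T)$ sends clopen sets to clopen sets.
  So $\tS_E(T)$ is zero-dimensional, and the theory of $(D_n)$ is classical up to a change of language.

  The last assertion follows from Propositions \ref{prp:Implement}, \ref{prp:Sort} and~\ref{prp:TwoCells}, with $X = \bB$ and $X' = \bB'$.
\end{proof}

Regularity cannot be omitted, even in the presence of a compatible norm and of sufficiently many UCC functions.

\begin{exm}
  \label{exm:LO}
  Let $\bB$ be the Cantor space of linear orders on $\bN$, and let $\bG = S_\infty \ltimes \bB$ be the groupoid of the natural action.
  It is open, Polish and minimal.
  It is Roelcke precompact because $S_\infty$ is.
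  A compatible norm on $S_\infty$ induces one on $\bG$.
  Continuous functions of the source and Roelcke uniformly continuous functions on $S_\infty$ are UCC, and together they determine the topology.

  However, $\bG$ is not regular.
  Let $e$ be the usual order, and let $U$ consist of the arrows that fix $0$ and $1$.
  In every order in $\cl{U \cdot e}$, the points $0$ and $1$ are adjacent.
  A neighbourhood $V$ of $e$ contains all arrows that fix $0,\ldots,n-1$ and have source close enough to $e$, for some $n \geq 2$.
  For $m > n$, let $e_m$ be obtained from $e$ by moving $m$ between $0$ and $1$, so $e_m \to e$.
  For large $m$, the transposition $(n\ m)$ is an arrow in $V$ from $e_m$ to an order in which $n$ lies between $0$ and $1$.
  No cluster point of these orders belongs to $\cl{U \cdot e}$.
\end{exm}

\section{Further questions}
\label{sec:Questions}

\subsection*{Compact normal forms}

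The groupoid $\bG^\infty(T)$ is canonical, but its base is not compact.
The groupoids $\bG_D(T)$ have compact bases, but are only canonical up to Morita equivalence.
Over the Cantor space one has both advantages.
By the proof of Theorem~\ref{thm:Cantor}, this is available for a complete theory exactly when it has a universal Skolem sort, and \cite[Section~4]{BY1} gives a theory that has none.

\begin{qst}
  Is there an intrinsic condition on groupoids with compact base that is satisfied by exactly one $\bG_D(T)$, up to isomorphism, for each theory $T$?
\end{qst}

\subsection*{Dropping regularity}

The groupoid of Example~\ref{exm:LO} is that of countably infinite linear orders, with the topology given by quantifier-free formulas.

\begin{qst}
  Do Roelcke precompact groupoids that are not regular correspond to a natural class of theories in positive continuous logic?
\end{qst}

\begin{thebibliography}{99}

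\bibitem{AZ}
G.~Ahlbrandt and M.~Ziegler, \emph{Quasi-finitely axiomatizable totally categorical theories}, Ann. Pure Appl. Logic \textbf{30} (1986), 63--82.

\bibitem{AH}
J.-M.~Albert and B.~Hart, \emph{Metric logical categories and conceptual completeness for first order continuous logic}, arXiv:1607.03068.

\bibitem{AF}
S.~Awodey and H.~Forssell, \emph{First-order logical duality}, Ann. Pure Appl. Logic \textbf{164} (2013), 319--348.

\bibitem{BY0}
I.~Ben Yaacov, \emph{Uncountable dense categoricity in cats}, J. Symb. Log. \textbf{70} (2005), 829--860.

\bibitem{BYL}
I.~Ben Yaacov, \emph{Lipschitz functions on topometric spaces}, J. Log. Anal. \textbf{5} (2013).

\bibitem{BY1}
I.~Ben Yaacov, \emph{Reconstruction of non-$\aleph_0$-categorical theories}, J. Symb. Log. \textbf{87} (2022), arXiv:2102.01973.

\bibitem{BY2}
I.~Ben Yaacov, \emph{Star sorts, Lelek fans, and the reconstruction of non-$\aleph_0$-categorical theories in continuous logic}, Model Theory \textbf{2} (2023), no.~2, arXiv:2203.02184.

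\bibitem{BBHU}
I.~Ben Yaacov, A.~Berenstein, C.~W.~Henson and A.~Usvyatsov, \emph{Model theory for metric structures}, Model theory with applications to algebra and analysis, Vol.~2, Cambridge Univ. Press, 2008, 315--427.

\bibitem{BK}
I.~Ben Yaacov and A.~Ka\"ichouh, \emph{Reconstruction of separably categorical metric structures}, J. Symb. Log. \textbf{81} (2016), 216--224.

\bibitem{BT}
I.~Ben Yaacov and T.~Tsankov, \emph{Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8267--8294.

\bibitem{BT2}
I.~Ben Yaacov and T.~Tsankov, \emph{Locally $\aleph_0$-categorical theories and locally Roelcke precompact groups}, arXiv:2603.09711.

\bibitem{CRS}
T.~M.~Carlsen, E.~Ruiz and A.~Sims, \emph{Equivalence and stable isomorphism of groupoids, and diagonal-preserving stable isomorphism of graph $C^*$-algebras and Leavitt path algebras}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1581--1592.

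\bibitem{C1}
R.~Chen, \emph{Representing Polish groupoids via metric structures}, arXiv:1908.03268.

\bibitem{C2}
R.~Chen, \emph{\'Etale structures and the Joyal--Tierney representation theorem in countable model theory}, arXiv:2310.11539.

\bibitem{GPS}
A.~V.~Goldberg, S.~A.~Plotkin and G.~E.~Shannon, \emph{Parallel symmetry-breaking in sparse graphs}, SIAM J. Discrete Math. \textbf{1} (1988), 434--446.

\bibitem{K}
A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KS}
A.~Krawczyk and J.~Stepr\=ans, \emph{Continuous colorings of closed graphs}, Topology Appl. \textbf{51} (1993), 13--26.

\bibitem{M}
E.~Michael, \emph{Selected selection theorems}, Amer. Math. Monthly \textbf{63} (1956), 233--238.

\bibitem{W1}
J.~Wrigley, \emph{On topological groupoids that represent theories}, arXiv:2306.16331.

\bibitem{W2}
J.~Wrigley, \emph{Topoi with enough points and topological groupoids}, arXiv:2408.15848.

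\end{thebibliography}

\end{document}
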